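\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eo}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\coInd}{coInd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
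\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecturestar}{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On automorphic $\cL$-invariants and a conjecture of Gehrmann}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a number field and $\pi$ a cuspidal automorphic representation of $\PGL_2/F$, or of an inner form, which is cohomological for trivial coefficients and Steinberg at a prime $\p$. There is an automorphic $\cL$-invariant for each cohomological degree in which $\pi$ occurs, and Gehrmann has conjectured that they all agree. We prove this unconditionally when $F$ has one complex place, and when $F$ has two complex places and the group is compact at the real places. This covers $\PGL_2$ over every field of degree at most four. For general $F$ we prove a duality relation and an Euler characteristic relation between the degrees. We use neither Galois representations nor any conjecture on the dimension of $p$-adic families.
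\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field with $s\geq1$ complex places, and let $\p$ be a prime of $F$ above a rational prime $p$. Let $B$ be a quaternion algebra over $F$, possibly $M_2(F)$, which is split at $\p$ and at exactly $r$ real places, and put $\G=B^\times/F^\times$. Suppose $\pi$ is an infinite-dimensional cuspidal automorphic representation of $\G(\A_F)$ which is cohomological for trivial coefficients, and that $\pi_\p$ is the Steinberg representation. Let $E/\Q_p$ be a sufficiently large finite extension.

The cohomology of the locally symmetric spaces of $\G$ decomposes according to the characters $\eps$ of the component group $\{\pm1\}^r$. If $W^i_\eps$ is the multiplicity space of $\pi$ in the $\eps$-part of the cohomology of degree $r+s+i$, then
\[
\dim_E W^i_\eps=\binom{s}{i}.
\]
Extending constructions of Darmon \cite{Da} and Spie\ss\ \cite{Sp}, Gehrmann \cite{Ge1} attached to each continuous homomorphism $\lambda\colon F_\p^\times\to E$ an operator
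\[
\cL^i_\eps(\lambda)\in\End_E(W^i_\eps),
\]
the \emph{automorphic $\cL$-invariant} in that degree (Definition \ref{def:L}). If $\pi$ corresponds to an elliptic curve with Tate period $q$ at $\p$, then each of these operators should be the scalar $\lambda(q)/\ord(q)$. The following consequence of this expectation is purely automorphic.

\begin{conjecturestar}[Gehrmann \cite{Ge1,Ge2}]
For all $\lambda$, $\eps$ and $i$, the operator $\cL^i_\eps(\lambda)$ is multiplication by the scalar $\cL^0_\eps(\lambda)$.
\end{conjecturestar}

Equivalently, the kernel of the linear map $\lambda\mapsto\cL^i_\eps(\lambda)$ does not depend on $i$. Over a totally real field only one degree occurs and there is nothing to prove. Our main result is the following. It imposes no condition on $p$, on $F_\p$ or on the level.

\begin{theoremA}[Theorem \ref{thm:main}]
The conjecture holds if $s=1$, and also if $s=2$ and $r=0$. In particular, it holds for $\PGL_2$ over every number field of degree at most $4$.
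\end{theoremA}

We do not prove the conjecture in the remaining signatures. There we obtain the following two relations, from which Theorem A is deduced. Let $\sgn$ be the character of $\{\pm1\}^r$ given by the product of the coordinates.

\begin{theoremB}[Theorems \ref{thm:duality} and \ref{thm:euler}]
Let $r\geq0$ and $s\geq1$ be arbitrary.
\begin{itemize}
\item[(i)] The operator $\cL^{s-i}_{\eps\sgn}(\lambda)$ is the transpose of $\cL^i_\eps(\lambda)$ under Poincar\'e duality.
\item[(ii)] There are monic polynomials $Q_0,\dots,Q_{s+1}\in E[Z]$ with $Q_0=Q_{s+1}=1$ such that
\[
\det\big(Z-\cL^i_\eps(\lambda)\big)=Q_iQ_{i+1}\qquad(0\leq i\leq s).
\]
\end{itemize}
\end{theoremB}

Let us describe the proof. Since the work of Greenberg--Stevens \cite{GS}, $\cL$-invariants have been computed by differentiating the eigenvalue of $U_\p$ along a $p$-adic family through $\pi$. When $s\geq2$, even the dimension of such families is unknown in general. We instead vary the weight in a direction in which, for archimedean reasons, there is no family. The ordinary cohomology in this direction, localised at $\pi$, is a complex over $E[[T]]$ whose special fibre is the $\pi$-part of the cohomology and whose generic fibre is acyclic. The operator $(1-U_\p)/T$, corrected by a homotopy, is an endomorphism of this complex which lifts the $\cL$-invariant in all degrees at once. Exactness of the generic fibre then gives (ii). Part (i) comes from an explicit coboundary, and generalises the symmetry of the period pairing of a Mumford curve \cite{MD}.

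Two conditional results are closest to ours. Gehrmann \cite{Ge1} proved the conjecture for $\PGL_2$ assuming that the $\pi$-part is generated by its lowest degree over the derived Hecke algebra of Venkatesh \cite{Ve}. Barrera Salazar--Graham--Williams \cite{BGW} deduce independence of the degree from the non-abelian Leopoldt conjecture together with the existence of suitable deformations of $\pi$. When $s=1$, the dimension of the ordinary families is known by work of Hida \cite{Hi}, so that case of Theorem A is close to the range of their method. When $s=2$, the dimension conjecture is open. Over CM fields one can also approach the question through local-global compatibility for Galois representations (see \cite{Iv}), but this is unavailable for other totally imaginary fields. From Gehrmann--Rosso \cite{GR} we take the idea of realising the relevant extension classes inside a family of principal series and resolving that family as in \cite{KS}. The use of archimedean vanishing to show that ordinary cohomology is torsion is due to Hida \cite{Hi}.

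\subsection*{Outline}
Section \ref{sec:setup} collects what we need about the cohomology of locally symmetric spaces. In Section \ref{sec:L} we define the $\cL$-invariants and prove the duality relation. In Section \ref{sec:family} we construct the ordinary complex and lift the $\cL$-invariant to it. The main results are deduced in Section \ref{sec:main}.

\section{Setup and preliminaries}\label{sec:setup}

We keep the notation of the introduction. Let $\cO_\p$ be the ring of integers of $F_\p$, with uniformiser $\varpi$ and valuation $\ord$. We assume that $E$ contains all conjugates of $F_\p$ and a number field over which $\pi^\infty$ is defined, and we write $\cO$ for its ring of integers. We identify $G=\G(F_\p)$ with $\PGL_2(F_\p)$. Let $K_0=\PGL_2(\cO_\p)$, and let $I\subset K_0$ consist of the matrices which are upper triangular modulo $\p$.

\subsection{Arithmetic locally symmetric spaces}
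Let $K_\infty$ be a maximal compact subgroup of $G_\infty=\G(F\otimes_\Q\R)$ and put $D=G_\infty/K_\infty^\circ$. This is a manifold of dimension $n=2r+3s$ with a $G_\infty$-invariant orientation. The group $\pi_0=K_\infty/K_\infty^\circ\cong\{\pm1\}^r$ acts on it from the right and changes the orientation by $\sgn$. For a compact open subgroup $K\subset\G(\A_F^\infty)$, set
\[
X_K=\G(F)\backslash\big(D\times\G(\A_F^\infty)/K\big).
\]
Fix a level $K^\p$ away from $\p$ such that $K^\p K_0$ is neat and $V_\pi=(\pi^\infty)^{K^\p I}$ is non-zero. We view $V_\pi$ as an $E$-vector space. It is an absolutely simple module over the full Hecke algebra of level $K^\p$. Write $X=X_{K^\p I}$ and $X_0=X_{K^\p K_0}$. These are oriented manifolds, and the Atkin--Lehner involution $w$ at $\p$ preserves the orientation of $X$.

\subsection{The cuspidal part}
Let $\T$ be the $E$-algebra generated by the spherical Hecke operators at the places, different from $\p$, where $K^\p$ is hyperspecial. A subscript $\pi$ denotes localisation at the maximal ideal of $\T$ attached to $\pi$. The following is standard. It is a consequence of \cite{BW,Har}, the Jacquet--Langlands correspondence and strong multiplicity one.

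\begin{proposition}\label{prop:cusp}
We have $H^*_c(X_0,E)_\pi=H^*(X_0,E)_\pi=0$. There are isomorphisms, equivariant for $\pi_0$ and all Hecke operators,
\[
H^{r+s+i}_c(X,E)_\pi\xrightarrow{\ \sim\ }H^{r+s+i}(X,E)_\pi\cong V_\pi\otimes\bigoplus_\eps W^i_\eps,\qquad\dim W^i_\eps=\binom si.
\]
The involution $w$ acts on these spaces by $-1$.
\end{proposition}

As $\pi$ is self-dual, $\pi^\infty$ has an invariant bilinear form, unique up to a scalar. Let $b$ be its restriction to $V_\pi$. By Schur's lemma, the Poincar\'e pairing on $H^*(X,E)_\pi$ is the tensor product of $b$ with perfect pairings
\[
\omega\colon W^i_\eps\times W^{s-i}_{\eps\sgn}\to E.
\]
When $r=0$ we omit $\eps$ from the notation.

\begin{lemma}\label{lem:alt}
If $r=0$ and $s=2$, then $\omega$ is alternating on $W^1$.
\end{lemma}

\begin{proof}
The cup product on $H^3$ is alternating, so it suffices to show that $b$ is symmetric. The invariant form $\int\phi\phi'$ on $\pi=\pi_\infty\otimes\pi^\infty$ is symmetric, and it is non-degenerate by multiplicity one. Every $K_\infty$-type of $\pi_\infty$ occurs once. It is self-dual of odd dimension, because $K_\infty$ is a power of $\mathrm{SO}(3)$. Hence the invariant form on $\pi_\infty$ is symmetric, and so is the one on $\pi^\infty$.
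\end{proof}

\subsection{A vanishing lemma}
Let $k=(k_\tau)$ be a tuple of non-negative integers indexed by the $\Q_p$-embeddings $\tau\colon F_\p\to E$. It defines a self-dual representation of $G$,
\[
V_k=\bigotimes_\tau\big(\Sym^{2k_\tau}E^2\otimes{\det}^{-k_\tau}\big)\circ\tau,
\]
and hence a local system on $X$.

\begin{lemma}\label{lem:vanish}
Suppose $[F:\Q]>2$. Suppose there are an embedding $\tau_0$ and an integer $m\geq0$ such that $k_{\tau_0}>3m+1$ and $k_\tau\leq m$ for all $\tau\neq\tau_0$. Then $H^*(X,V_k)=0$.
\end{lemma}

\begin{proof}
The local system is isomorphic to the one defined by the action of $\G(F)$ on $V_k$. Since $s\geq1$, we can extend scalars along an embedding $E\to\C$ for which $\tau_0|_F$ becomes non-real. Then $V_k$ is the algebraic representation with weights $(k_\sigma)_{\sigma\colon F\to\C}$, where we put $k_\sigma=0$ if $\sigma$ does not come from any $\tau$.

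Because $k_{\tau_0}\neq k_{\bar\tau_0}$, this representation is not conjugate self-dual. By \cite[II.6.12]{BW}, no irreducible unitary representation of $G_\infty$ has cohomology with coefficients in $V_k$. The image of $H^*_c(X,V_k)\to H^*(X,V_k)$ is represented by the discrete spectrum \cite{BG}, so it is zero. This proves the lemma if $X$ is compact.

If $B=M_2(F)$, we must also show that the Borel--Serre boundary has no cohomology. Each of its components is a classifying space for an extension of a finite index subgroup $\Delta\subset\cO_F^\times$ by a lattice $L\subset F$. The group $H^*(L,V_k)$ is the Lie algebra cohomology of the unipotent radical. As a $\Delta$-module it is therefore a sum of characters
\[
u\mapsto\prod_\sigma\sigma(u)^{n_\sigma},\qquad n_\sigma\in\{k_\sigma,-k_\sigma-1\}.
\]
If such a character were trivial on $\Delta$, then $n_\sigma+n_{\bar\sigma}$ would be independent of $\sigma$, by Dirichlet's unit theorem. But $|n_\sigma+n_{\bar\sigma}+1|$ is at least $k_{\tau_0}-m>2m+1$ for $\sigma=\tau_0$, and at most $2m+1$ for $\sigma\neq\tau_0,\bar\tau_0$. An embedding of the second kind exists since $[F:\Q]>2$. So all these characters are non-trivial, and $H^*(\Delta,H^*(L,V_k))=0$.
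\end{proof}

\section{Automorphic $\cL$-invariants}\label{sec:L}

\subsection{$\p$-arithmetic cohomology}
Let $\overline D$ be the Borel--Serre bordification of $D$ and put $Y=\overline D\times\G(\A_F^{\infty,\p})/K^\p$. For an $\cO[G]$-module $N$, on which $\G(F)$ acts through $G$, we define
\[
R\Gamma(N)=R\Hom_{\Z[\G(F)]}\big(C_\bullet(Y),N\big),\qquad\cH^j(N)=H^j\big(R\Gamma(N)\big)[1/p],
\]
where $C_\bullet$ denotes singular chains. Replacing $C_\bullet(Y)$ by $C_\bullet(Y,\partial Y)$ defines $\cH^j_c(N)$. These are equivariant cohomology groups, and they have graded commutative cup products. The Hecke operators away from $\p$ and the group $\pi_0$ act on them, functorially in $N$. This action commutes with cup product by classes pulled back from the cohomology of the abstract group $G$. For $J\in\{I,K_0\}$ and an $\cO[J]$-module $N$, Shapiro's lemma gives
\begin{equation}\label{eq:shapiro}
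R\Gamma(\coInd_J^GN)\simeq R\Gamma(X_{K^\p J},N),
\end{equation}
and likewise with compact supports.

\subsection{The tree}
Let $\PP=\PP^1(F_\p)$, viewed as the set of ends of the Bruhat--Tits tree of $G$. An oriented edge $e$ has an origin $o(e)$ and a terminus $t(e)$, and determines the ball $B_e\subset\PP$ of ends towards which it points. Let $C^0$ be the module of all $\cO$-valued functions on the vertices. Let $C^1$ be the module of all $\cO$-valued functions on the oriented edges which change sign when an edge is reversed. Finally, let $M$ be the module of $\cO$-valued measures on $\PP$ of total mass zero; this is the dual of the Steinberg representation. There are the usual exact sequences
\begin{gather}
0\to M\xrightarrow{\ \iota\ }C^1\xrightarrow{\ \partial\ }C^0\to0,\label{eq:harm}\\
0\to\cO\to C^0\xrightarrow{\ \nabla\ }C^1\to0,\label{eq:const}
\end{gather}
where
\[
(\iota\mu)(e)=\mu(B_e),\qquad(\partial\xi)(v)=\sum_{o(e)=v}\xi(e),\qquad(\nabla f)(e)=f(t(e))-f(o(e)).
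\]
By \eqref{eq:shapiro}, we have $\cH^*(C^0)=H^*(X_0,E)$ and $\cH^*(C^1)=H^*(X,E)^{w=-1}$. Let $\delta$ be the connecting map of \eqref{eq:const}. Proposition \ref{prop:cusp} gives isomorphisms
\begin{equation}\label{eq:isos}
\cH^j(M)_\pi\xrightarrow[\sim]{\ \iota\ }H^j(X,E)_\pi\xrightarrow[\sim]{\ \delta\ }\cH^{j+1}(\cO)_\pi.
\end{equation}
The same holds with compact supports, and forgetting supports is an isomorphism on all three terms.

\subsection{Definition of the $\cL$-invariants}
Let $\lambda\colon F_\p^\times\to\cO$ be a continuous homomorphism. Choose a continuous function $\phi_\lambda\colon F_\p^2\setminus\{0\}\to\cO$ with $\phi_\lambda(tx)=\phi_\lambda(x)+\lambda(t)$ for all $t\in F_\p^\times$. For $g\in\GL_2(F_\p)$, the expression
\[
c_\lambda(g)(x)=\phi_\lambda(g^{-1}x)-\phi_\lambda(x)
\]
is a continuous function on $\PP$. Modulo constants it depends only on the image of $g$ in $G$. Integration turns $c_\lambda$ into a $1$-cocycle of $G$ with values in $\Hom(M,\cO)$. Its class is independent of $\phi_\lambda$ and linear in $\lambda$. Cup product with this class gives maps
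\[
c_\lambda\colon\cH^j(M)\to\cH^{j+1}(\cO),
\]
and similarly with compact supports.

\begin{lemma}\label{lem:ord}
We have $c_{\ord}=\pm\,\delta\circ\iota$.
\end{lemma}

\begin{proof}
For a lattice $L\subset F_\p^2$, put $\phi_L(x)=\max\{m:x\in\varpi^mL\}$. If $\varpi L\subsetneq L'\subsetneq L$ and $e$ is the edge from $[L]$ to $[L']$, then $\phi_{L'}-\phi_L=1_{B_e}-1$. Take $\phi_{\ord}=\phi_L$ and $v_0=[L]$. Then $\mu(c_{\ord}(g))$ is the sum of the $\mu(B_e)$ along the path from $v_0$ to $gv_0$. Up to sign, this is the cocycle of the pullback of \eqref{eq:const} by $\iota$, computed with the section which sends $\xi\in C^1$ to its primitive vanishing at $v_0$.
\end{proof}

By \eqref{eq:isos}, we may therefore form the endomorphism $c_{\ord}^{-1}\circ c_\lambda$ of $\cH^*(M)_\pi\cong H^*(X,E)_\pi$. It commutes with $\pi_0$ and with all Hecke operators away from $\p$.

\begin{definition}\label{def:L}
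We denote this endomorphism by $\cL(\lambda)$. By Schur's lemma, its restriction to $V_\pi\otimes W^i_\eps$ has the form $1\otimes\cL^i_\eps(\lambda)$. This defines $\cL^i_\eps(\lambda)$, and we extend the definition to $E$-valued $\lambda$ by linearity.
\end{definition}

\subsection{Duality}

\begin{lemma}\label{lem:sym}
For $x\in\cH^i_c(M)$ and $y\in\cH^j_c(M)$, we have
\[
c_\lambda(x)\cup y=(-1)^{ij}\,c_\lambda(y)\cup x\quad\text{in }\cH_c^{i+j+1}(M).
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be a continuous $\cO$-valued function on the complement of the diagonal in $\PP\times\PP$. For $\mu,\nu\in M$ and a locally constant function $f\colon\PP\to\cO$, put
\[
\Phi_\kappa(\mu\otimes\nu)(f)=\iint\big(f(z)-f(z')\big)\,\kappa(z,z')\,d\mu(z)\,d\nu(z').
\]
The first factor vanishes near the diagonal, so the integral exists, and it is zero for constant $f$. Hence $\Phi_\kappa\in\Hom(M\otimes M,M)$. The map $\kappa\mapsto\Phi_\kappa$ is $G$-equivariant. We take
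\[
\kappa(z,z')=\lambda\big(\det(\tilde z,\tilde z')\big)-\phi_\lambda(\tilde z)-\phi_\lambda(\tilde z'),
\]
which is independent of the vectors $\tilde z,\tilde z'$ chosen on the lines $z,z'$. For $g\in\GL_2(F_\p)$ we have
\[
(g\kappa-\kappa)(z,z')=-c_\lambda(g)(z)-c_\lambda(g)(z')-\lambda(\det g).
\]
As $\mu$ and $\nu$ have mass zero, a function of only one of the two variables has integral zero. Therefore
\[
(g\Phi_\kappa-\Phi_\kappa)(\mu\otimes\nu)=\mu\big(c_\lambda(g)\big)\,\nu-\nu\big(c_\lambda(g)\big)\,\mu.
\]
In other words, the class $c_\lambda\otimes1\in H^1(G,\Hom(M\otimes M,M))$ is unchanged when the two factors of $M\otimes M$ are exchanged. Apply this class to $x\cup y$ and use graded commutativity.
\end{proof}

\begin{lemma}\label{lem:trace}
There is a linear form $\tr$ on $\cH^{n+1}_c(M)$ such that, for $x\in\cH^j_c(M)$ and $y\in\cH^{n-j}_c(M)$,
\[
2\tr\big(c_{\ord}(x)\cup y\big)=\pm\int_X\iota x\cup\iota y,
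\]
with a sign depending at most on $j$.
\end{lemma}

\begin{proof}
Since $\cH^{n+1}_c(C^1)=0$, the connecting map of \eqref{eq:harm} identifies $\cH^{n+1}_c(M)$ with the cokernel of
\[
\partial\colon H^n_c(X,E)^{w=-1}\to H^n_c(X_0,E).
\]
This map is pushforward along $X\to X_0$. As $w$ preserves the orientation, $\int_{X_0}$ vanishes on its image. We let $\tr$ be the linear form induced by $\int_{X_0}$.

The sequence \eqref{eq:const} splits over $\cO$, so it remains exact after tensoring with $M$. We map the resulting sequence to \eqref{eq:harm} by multiplication by $2$ on the first term, and by
\[
f\otimes\mu\mapsto\Big(e\mapsto\big(f(o(e))+f(t(e))\big)\mu(B_e)\Big),\qquad
\xi\otimes\mu\mapsto\Big(v\mapsto\sum_{o(e)=v}\xi(e)\mu(B_e)\Big)
\]
on the second and third. The squares commute because $\sum_{o(e)=v}\mu(B_e)=0$. On cohomology, the third map is cup product on $X$ followed by pushforward to $X_0$. Comparing connecting maps gives $2\tr(\delta\iota x\cup y)=\pm\int_X\iota x\cup\iota y$, and we conclude by Lemma \ref{lem:ord}.
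\end{proof}

\begin{theorem}\label{thm:duality}
The operators $\cL^i_\eps(\lambda)$ and $\cL^{s-i}_{\eps\sgn}(\lambda)$ are adjoint with respect to $\omega$.
\end{theorem}

\begin{proof}
Let $x,y\in\cH^*_c(M)_\pi$ have degrees $j$ and $n-j$, and put $\langle x,y\rangle_\lambda=\tr(c_\lambda(x)\cup y)$. By definition, $\langle x,y\rangle_\lambda=\langle\cL(\lambda)x,y\rangle_{\ord}$. Applying Lemma \ref{lem:sym} first to $\lambda$ and then to $\ord$, we get
\[
\langle\cL(\lambda)x,y\rangle_{\ord}=(-1)^{j(n-j)}\langle\cL(\lambda)y,x\rangle_{\ord}=\langle x,\cL(\lambda)y\rangle_{\ord}.
\]
By Lemma \ref{lem:trace}, $\cL(\lambda)$ is self-adjoint for the Poincar\'e pairing $b\otimes\omega$.
\end{proof}

\section{Principal series and the ordinary complex}\label{sec:family}

In this section we assume $[F:\Q]>2$. Call $\lambda$ \emph{unbalanced} if it takes values in $p^2\cO$, satisfies $\lambda(\varpi)=0$, and is given on units by
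\[
\lambda(u)=\sum_\tau m_\tau\log_p\tau(u),
\]
where the $m_\tau$ are positive integers, one of which is more than three times each of the others. We fix such a $\lambda$. Let $\Lambda=\cO[[T]]$, with maximal ideal $\m$, and let $A=\Lambda[[a]]$. Consider the characters of $F_\p^\times$
\[
\chi_\Lambda=\exp(T\lambda),\qquad\chi_A=\chi_\Lambda\cdot(1+a)^{\ord},
\]
which take values in $\Lambda^\times$ and $A^\times$ respectively.

\subsection{A family of principal series}
Let $R$ be a quotient of $A$ and $\chi\colon F_\p^\times\to R^\times$ a continuous character. Consider the continuous functions $\phi\colon F_\p^2\setminus\{0\}\to R$ with $\phi(tx)=\chi(t)^2\phi(x)$. The group $G$ acts on them by
\[
(g\phi)(x)=\chi(\det g)\,\phi(g^{-1}x).
\]
Let $\cD(\chi)$ be the $R$-linear dual of this representation. It is a pro-free $R$-module, and its formation commutes with passage to quotients of $R$. For $R=\cO$ and $\chi=1$ it is the module of all measures on $\PP$. Total mass gives an exact sequence
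\begin{equation}\label{eq:mass}
0\to M\xrightarrow{\ \alpha\ }\cD(1)\xrightarrow{\ \rho\ }\cO\to0.
\end{equation}
Reducing $\cD(\chi_A)$ modulo $(T^2,a)$ and modulo $(T,a^2)$ gives two self-extensions of $\cD(1)$. Let $\beta_T,\beta_a\colon\cH^j(\cD(1))\to\cH^{j+1}(\cD(1))$ be their connecting maps.

\begin{lemma}\label{lem:bock}
We have $\rho\beta_T\alpha=\pm2c_\lambda$ and $\rho\beta_a\alpha=\pm2c_{\ord}$, with the same sign.
\end{lemma}

\begin{proof}
Both extensions have the form $\cD(1+\eta\lambda')$ over $\cO[\eta]/(\eta^2)$, with $\lambda'=\lambda$ or $\lambda'=\ord$. Write the functions above as $(1+2\eta\phi_{\lambda'})f$, where $f$ is a function on $\PP$. In these coordinates, $g$ acts by
\[
f\mapsto\big(1+2\eta\,c_{\lambda'}(g)+\eta\,\lambda'(\det g)\big)\cdot gf.
\]
So the cocycle of the extension is, up to a universal sign, multiplication of measures by the function $2c_{\lambda'}(g)+\lambda'(\det g)$. Restrict to $M$ and take total mass.
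\end{proof}

For an oriented edge $e$, let $\cD_e(\chi)\subset\cD(\chi)$ be the submodule of elements supported on $B_e$. Write $e\to e'$ if $o(e')=t(e)$ and $e'$ is not the reverse of $e$. The balls $B_{e'}$ with $e\to e'$ partition $B_e$. Define an endomorphism $S$ of $\prod_e\cD_e(\chi)$ by $(S\mu)_e=\sum_{e\to e'}\mu_{e'}$.

\begin{lemma}\label{lem:res}
Restriction to the balls $B_e$ gives an exact sequence of $G$-modules
\[
0\to\cD(\chi)\to\prod_e\cD_e(\chi)\xrightarrow{\ 1-S\ }\prod_e\cD_e(\chi)\to0.
\]
\end{lemma}

\begin{proof}
The first map is injective and lands in the kernel of $1-S$. Suppose $\mu=S\mu$. For any edge $e$ leaving a vertex $v$, with reverse $\bar e$, we have $\sum_{o(e')=v}\mu_{e'}=\mu_e+\mu_{\bar e}$. So this sum is independent of $v$, and it restricts to $\mu_e$ on every $B_e$. This proves exactness in the middle.

To solve $(1-S)\mu=\nu$, fix a vertex $v_0$ and put $\mu_e=0$ when $o(e)=v_0$. On the other edges pointing away from $v_0$, define $\mu$ recursively by $\mu_{e'}=(\mu_e-\nu_e)|_{B_{e'}}$, where $e$ is the unique edge pointing away from $v_0$ with $e\to e'$. On the edges pointing towards $v_0$, define $\mu_e=\nu_e+\sum_{e\to e'}\mu_{e'}$ by induction on the distance to $v_0$.
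\end{proof}

Let $e_0$ be the edge with $B_{e_0}=\{(z:1):z\in\cO_\p\}$. Its stabiliser is $I$. Evaluating functions at the vectors $(z,1)$ identifies $\cD_{e_0}(\chi)$ with the $R$-valued measures on $\cO_\p$. The monoid $\Sigma=\{g\in G:gB_{e_0}\subset B_{e_0}\}$ acts on this module by
\begin{equation}\label{eq:action}
(g\mu)(f)=\int\chi\Big(\frac{(cz+d)^2}{\det g}\Big)f(gz)\,d\mu(z),
\end{equation}
where $(c,d)$ is the bottom row of $g$. The successors of $e_0$ are the edges $g_xe_0$, where $g_x=\left(\begin{smallmatrix}\varpi&x\\0&1\end{smallmatrix}\right)$ and $x$ runs over representatives of $\cO_\p/\varpi$.

Put $\cD_0=\cD_{e_0}(\chi_\Lambda)$. By \eqref{eq:action}, we have $\cD_{e_0}(\chi_A)=\cD_0[[a]]$ as $I$-modules, while the action of each $g_x$ is multiplied by $(1+a)^{-1}$. Consequently
\begin{equation}\label{eq:U}
\prod_e\cD_e(\chi_A)=\coInd_I^G\big(\cD_0[[a]]\big),\qquad S=(1+a)^{-1}U,
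\end{equation}
where $U$ is the Hecke operator of the double coset $Ig_0I$, formed using the action of $\Sigma$ on $\cD_0$.

\subsection{The ordinary complex}
A finite triangulation of the Borel--Serre compactification of $X$ gives a bounded complex $P(N)$ computing $R\Gamma(X,N)$, functorially in the $I$-module $N$. Its terms are finite direct sums of copies of $N$. If $N$ is a $\Sigma$-module, then the Hecke operator $U$ is represented by a chain endomorphism of $P(N)$ whose matrices have entries in $\Z[Ig_0I]$ and do not depend on $N$ (see \cite[\S2.1]{Han}). We denote this endomorphism by $U$ as well.

The module $\cD_0$ is an inverse limit of finite $\Sigma$-modules, namely the $\Lambda/\m^j$-valued measures on $\cO_\p/\varpi^m$ with $m$ large in terms of $j$. Hence $\eo=\lim_mU^{m!}$ exists on $P(\cD_0)$. It is an idempotent chain map, and $U$ is topologically nilpotent on its kernel. Put $P^{\mathrm o}=\eo P(\cD_0)$.

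\begin{proposition}\label{prop:ord}
The complex $P^{\mathrm o}$ has the following properties.
\begin{itemize}
\item[(i)] Its terms are finite free $\Lambda$-modules.
\item[(ii)] Total mass induces an isomorphism $P^{\mathrm o}/T\cong\eo P(\cO)$.
\item[(iii)] Its cohomology is a torsion $\Lambda$-module.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\chi_\Lambda\equiv1\bmod\m$, the monoid $\Sigma$ acts on $\cD_0/\m$ by pushforward of measures. A product of $m$ elements of $Ig_0I$ maps $\cO_\p$ into a single residue class modulo $\varpi^m$. It therefore sends a measure of mass zero to one which vanishes on every such class. This shows:
\begin{equation}\label{eq:kill}
\eo P(N)=0\text{ for every closed $\Sigma$-submodule $N\subset\cD_0/\m$ of measures of mass zero.}
\end{equation}
In particular $P^{\mathrm o}/\m\cong\eo P(\Lambda/\m)$ is finite. The terms of $P^{\mathrm o}$ are direct summands of pro-free modules, so (i) follows from the topological Nakayama lemma.

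Now let $t$ be zero or a sufficiently divisible positive integer. The specialisation of $\chi_\Lambda$ at $T=t$ is given on units by $\prod_\tau\tau^{k_\tau}$, where $k_\tau=tm_\tau$. Consider the polynomial functions on $\cO_\p$ which have degree at most $2k_\tau$ in $\tau(z)$ for each $\tau$. By \eqref{eq:action}, their annihilator $N_t\subset\cD_0/(T-t)$ is stable under $\Sigma$. The quotient $L_t$ is an $I$-stable lattice in $V_k^\vee\cong V_k$.

Since $L_t$ is torsion-free, the reduction of $N_t$ modulo the maximal ideal of $\cO$ embeds in $\cD_0/\m$. It consists of measures of mass zero, as $N_t$ kills the constant polynomial. By \eqref{eq:kill} and Nakayama's lemma, $\eo P(N_t)=0$. Hence
\[
P^{\mathrm o}/(T-t)\cong\eo P(L_t).
\]
For $t=0$ this is (ii). For $t\geq2$, the weight $k$ satisfies the hypothesis of Lemma \ref{lem:vanish}, because $\lambda$ is unbalanced. So $(P^{\mathrm o}/(T-t))[1/p]$ is acyclic. By (i) and Nakayama's lemma, the localisation of $P^{\mathrm o}$ at the prime $(T-t)$ is acyclic, which proves (iii).
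\end{proof}

For a chain endomorphism $f$ of a complex $(C,d)$, let $\operatorname{Fib}(f)$ be the complex with terms $C^j\oplus C^{j-1}$ and differential $(x,y)\mapsto(dx,fx-dy)$. The operator $U-1$ is invertible on the kernel of $\eo$. Lemma \ref{lem:res}, together with \eqref{eq:shapiro} and \eqref{eq:U}, thus gives an isomorphism in the derived category of $A$-modules
\begin{equation}\label{eq:fib}
R\Gamma\big(\cD(\chi_A)\big)\simeq\operatorname{Fib}\big(U-1-a\colon P^{\mathrm o}[[a]]\to P^{\mathrm o}[[a]]\big).
\end{equation}
It is compatible with the natural exact triangles on the two sides.

\subsection{Lifting the $\cL$-invariant}
Fix $\eps$, and let $H_1$ be the $\eps$-part of $H^*(X,E)_\pi$.

\begin{theorem}\label{thm:lift}
There are a bounded complex $C_1$ of finite free $E[[T]]$-modules and a chain endomorphism $\widetilde\cL$ of $C_1$ such that:
\begin{itemize}
\item[(i)] $C_1[1/T]$ is acyclic;
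\item[(ii)] $C_1/T$ is the graded vector space $H_1$ with zero differential;
\item[(iii)] $\widetilde\cL$ reduces to $\cL(\lambda)$ modulo $T$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $H=\eo H^*(X,E)$. Reducing \eqref{eq:fib} modulo $(T,a)$ and using Proposition \ref{prop:ord}(ii), we get an exact sequence, equivariant for $\T$ and $\pi_0$,
\[
H^{j-1}\xrightarrow{U-1}H^{j-1}\xrightarrow{\ u\ }\cH^j(\cD(1))\xrightarrow{\ v\ }H^j\xrightarrow{U-1}H^j.
\]
The composite $v\alpha$ is induced by $\mu\mapsto(e\mapsto\mu(B_e))$, so it is the map $\iota$ of \eqref{eq:isos}. It follows that $H_1\subset H$ and that $U=1$ on $H_1$. We use $\iota$ to identify $H_1$ with the $\eps$-part of $\cH^*(M)_\pi$. On $(\pi,\eps)$-parts, $u$ is injective and $\alpha$ is a section of $v$. The kernel of $\rho$ is the image of $\alpha$ by \eqref{eq:mass}, and therefore $\rho u$ is injective on $H_1$.

The complex $P^{\mathrm o}\otimes_\Lambda E[[T]]$ is homotopy equivalent to a complex $(C,d)$ of finite free modules with $d\equiv0\bmod T$. Then $C/T=H$. We transport $U$ to a chain endomorphism of $C$.

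Let $\theta_0\in\T[\pi_0]$ act on $H$ as the projector onto $H_1$. A non-zero multiple of $\theta_0$ acts on $R\Gamma(X,\cD_0)$. Composing with the inclusion of, and the projection onto, the summand $P^{\mathrm o}$, we obtain a chain endomorphism of $C$ which reduces to $\theta_0$. By Hensel's lemma, applied in the finite commutative $E[[T]]$-algebra which this endomorphism generates, $\theta_0$ lifts to an idempotent chain endomorphism $\theta$. Put $C_1=\theta C$. Then (ii) holds by construction, and (i) holds by Proposition \ref{prop:ord}(iii).

Choose an isomorphism of graded modules $C\cong H[[T]]$ which lifts the identity of $H$ and takes $\theta$ to $\theta_0$. Write
\[
d\equiv Td',\qquad U\equiv U_0+TU'\pmod{T^2}
\]
with $d',U_0,U'\in\End_E(H)$. The operator $d'$ commutes with $\theta_0$. After extending scalars in \eqref{eq:fib}, we may compute $\cH^*(\cD(1))$, $\beta_T$ and $\beta_a$ from the fibre of $U-1-a$ on $C[[a]]$. Classes are then represented by pairs $(x,y)$ in $H$ with $U_0x=x$, and we may take $u(y)=[0,y]$ and $v[x,y]=x$. The formula for the differential gives
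\[
\beta_T[x,y]=[d'x,\ U'x-d'y],\qquad\beta_a[x,y]=[0,-x].
\]
As $\alpha$ is a section of $v$ over $H_1$, there is a linear map $h_0\colon H_1\to H$ of degree $-1$ with $\alpha(x)=[x,h_0x]$. For $x\in H_1$ we have $d'x\in H_1$, and
\[
\beta_T\alpha(x)=\alpha(d'x)+u\big(U'x-d'h_0x-h_0d'x\big),\qquad\beta_a\alpha(x)=-u(x).
\]
Apply $\rho$ and project to the $(\pi,\eps)$-part. Writing $h=\theta_0h_0\in\End_E(H_1)$ and using Lemma \ref{lem:bock}, we find
\[
\pm2c_\lambda(x)=\rho u\big(\theta_0U'x-d'hx-hd'x\big),\qquad\pm2c_{\ord}(x)=-\rho u(x).
\]
Since $\rho u$ is injective on $H_1$, it follows that
\[
\cL(\lambda)=-\theta_0U'+d'h+hd'\quad\text{on }H_1.
\]
Extend $h$ linearly to $C_1=H_1[[T]]$. The chain endomorphism $1-\theta U+dh+hd$ of $C_1$ is congruent to $T\cL(\lambda)$ modulo $T^2$. As $C_1$ has no $T$-torsion,
\[
\widetilde\cL=T^{-1}\big(1-\theta U+dh+hd\big)
\]
is again a chain endomorphism, and it satisfies (iii).
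\end{proof}

\section{Main results}\label{sec:main}

We now allow $F$ to be any number field with $s\geq1$.

\subsection{The Euler characteristic relation}

\begin{theorem}\label{thm:euler}
Fix $\eps$ and a continuous homomorphism $\lambda\colon F_\p^\times\to E$, and put $P_i=\det(Z-\cL^i_\eps(\lambda))$. There are monic polynomials $Q_0,\dots,Q_{s+1}\in E[Z]$ with $Q_0=Q_{s+1}=1$ and $P_i=Q_iQ_{i+1}$ for $0\leq i\leq s$.
\end{theorem}

\begin{proof}
If $F$ is imaginary quadratic, then $r=0$ and $s=1$. The claim is that $P_0=P_1$, which follows from Theorem \ref{thm:duality}. So assume $[F:\Q]>2$. Define rational functions by $Q_0=1$ and $Q_{i+1}=P_i/Q_i$. We must show that they are polynomials and that $Q_{s+1}=1$.

Suppose first that $\lambda$ is unbalanced, and take $C_1$ and $\widetilde\cL$ as in Theorem \ref{thm:lift}. The coboundaries in degree $r+s+i$ form a finite free $E[[T]]$-module which is stable under $\widetilde\cL$. Let $\widetilde Q_i\in E[[T]][Z]$ be the characteristic polynomial of $\widetilde\cL$ on this module. Then $\widetilde Q_0=\widetilde Q_{s+1}=1$. Since $C_1[1/T]$ is acyclic, the characteristic polynomial of $\widetilde\cL$ in degree $r+s+i$ is $\widetilde Q_i\widetilde Q_{i+1}$. Modulo $T$ it equals $P_i^N$, where $N=\dim V_\pi$. By induction, $Q_i^N$ is the reduction of $\widetilde Q_i$ modulo $T$. Hence each $Q_i$ is a polynomial and $Q_{s+1}=1$.

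Adding a multiple of $\ord$ to $\lambda$ changes all the operators $\cL^i_\eps(\lambda)$ by the same scalar, so the claim also holds for such sums. These sums are Zariski dense in $\Hom_{\mathrm{cts}}(F_\p^\times,E)$. Indeed, this space has a basis consisting of $\ord$ and of the maps $\log_p\circ\,\tau$ on $\cO_\p^\times$, extended by zero on $\varpi$. The coefficients of $P_i$ are polynomial functions of $\lambda$. So are those of the quotients and remainders in the successive Euclidean divisions by monic polynomials. The remainders vanish on a Zariski dense set, and hence identically. The last quotient is monic of degree zero, so it equals $1$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Suppose that $s=1$, or that $s=2$ and $r=0$. Then for all $\lambda$, $\eps$ and $i$, the operator $\cL^i_\eps(\lambda)$ is multiplication by $\cL^0_\eps(\lambda)$.
\end{theorem}

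\begin{proof}
If $s=1$, then $W^0_\eps$ and $W^1_\eps$ are lines, and Theorem \ref{thm:euler} gives $P_0=Q_1=P_1$.

Let $s=2$ and $r=0$, and write $\cL^i=\cL^i(\lambda)$. Theorem \ref{thm:duality} shows that the scalars $\cL^0$ and $\cL^2$ are equal. Together with Lemma \ref{lem:alt}, it also gives
\[
\omega(\cL^1x,x)=\omega(x,\cL^1x)=-\omega(\cL^1x,x)\qquad(x\in W^1).
\]
Thus $\omega(\cL^1x,x)=0$. Since $\omega$ is a non-degenerate alternating form on the plane $W^1$, every non-zero vector is an eigenvector of $\cL^1$, so $\cL^1$ is a scalar. By Theorem \ref{thm:euler},
\[
P_1=Q_1Q_2=P_0P_2=(Z-\cL^0)^2,
\]
and therefore this scalar is $\cL^0$.
\end{proof}

A field of degree at most $4$ which is not totally real has either one complex place, or two complex places and no real place. This completes the proof of Theorem A. We end with what the two relations give for the dependence on $\eps$, and in the first signatures where the conjecture remains open.

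\begin{corollary}
Fix $\lambda$ and omit it from the notation.
\begin{itemize}
\item[(i)] If $s=1$, then $\cL^0_\eps=\cL^0_{\eps\sgn}$. In particular, for $\PGL_2$ over a complex cubic field, the $\cL$-invariant depends neither on the degree nor on the sign.
\item[(ii)] If $s=2$, then the eigenvalues of $\cL^1_\eps$ are $\cL^0_\eps$ and $\cL^2_\eps=\cL^0_{\eps\sgn}$.
\item[(iii)] If $s=3$ and $r=0$, then $\cL^0$ is an eigenvalue of $\cL^i$ for $0\leq i\leq3$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{thm:duality} gives $\cL^s_\eps=\cL^0_{\eps\sgn}$. With Theorem \ref{thm:main} this proves (i), and with the identity $P_1=P_0P_2$ it proves (ii). In (iii), $P_0=Q_1$ divides $P_1$, and $P_3=Q_3$ divides $P_2$, while $P_3=P_0$.
\end{proof}

\begin{thebibliography}{BGW}

\bibitem[BGW]{BGW} D. Barrera Salazar, A. Graham and C. Williams, \emph{The non-abelian Leopoldt conjecture and equalities of $\cL$-invariants}, arXiv:2603.18961.

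\bibitem[BG]{BG} A. Borel and H. Garland, \emph{Laplacian and the discrete spectrum of an arithmetic group}, Amer. J. Math. 105 (1983).

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Da]{Da} H. Darmon, \emph{Integration on $\mathcal H_p\times\mathcal H$ and arithmetic applications}, Ann. of Math. 154 (2001).

\bibitem[Ge1]{Ge1} L. Gehrmann, \emph{Derived Hecke algebra and automorphic $\cL$-invariants}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[Ge2]{Ge2} L. Gehrmann, \emph{Automorphic $\cL$-invariants for reductive groups}, J. reine angew. Math. 779 (2021).

\bibitem[GR]{GR} L. Gehrmann and G. Rosso, \emph{Big principal series, $p$-adic families and $\cL$-invariants}, Compos. Math. 158 (2022).

\bibitem[GS]{GS} R. Greenberg and G. Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. 111 (1993).

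\bibitem[Han]{Han} D. Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. reine angew. Math. 730 (2017).

\bibitem[Har]{Har} G. Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. 89 (1987).

\bibitem[Hi]{Hi} H. Hida, \emph{$p$-adic ordinary Hecke algebras for $\GL(2)$}, Ann. Inst. Fourier 44 (1994).

\bibitem[Iv]{Iv} J. Ivan\v{c}i\'c, \emph{Local-global compatibility with $p$-adic Langlands program for completed (co)homology of $\GL_2$ over CM fields}, arXiv:2611.24802.

\bibitem[KS]{KS} J. Kohlhaase and B. Schraen, \emph{Homological vanishing theorems for locally analytic representations}, Math. Ann. 353 (2012).

\bibitem[MD]{MD} Yu. Manin and V. Drinfeld, \emph{Periods of $p$-adic Schottky groups}, J. reine angew. Math. 262/263 (1973).

\bibitem[Sp]{Sp} M. Spie\ss, \emph{On special zeros of $p$-adic $L$-functions of Hilbert modular forms}, Invent. Math. 196 (2014).

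\bibitem[Ve]{Ve} A. Venkatesh, \emph{Derived Hecke algebra and cohomology of arithmetic groups}, Forum Math. Pi 7 (2019).

\end{thebibliography}

\end{document}
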